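\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\knn}{k_{nn}}

\title{Correlations in random Apollonian networks from small degrees to the hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the average nearest-neighbor degree (ANND) of the nodes of degree $k$ in a random Apollonian network (RAN) of size $n$, for all $k=o(\sqrt n)$, together with the limit law of its fluctuations. Rate equations predict a plateau at height $\frac32\ln n$. We prove that in a typical network the plateau ends at $k\approx n^{1/4}$. The ANND then falls as $3\ln(n/k^2)$, reaches $\ln n$ at $k\approx n^{1/3}$, and rises again as $3\ln k$. Below $n^{1/4}$ it equals $2+(1+2/k)(\frac32\ln n+\Xi)$ up to a vanishing error, with one random variable $\Xi$ for all degrees. Between $n^{1/4}$ and $n^{1/3}$ its fluctuations follow the Landau distribution, and above $n^{1/3}$ they are given by a random series. We also find the limit laws at both transitions, and relate $\Xi$ to the global clustering coefficient.

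\medskip\noindent
\emph{Keywords:} Apollonian networks; Degree correlations; Scale-free networks; Branching processes; Stable laws
\end{abstract}

\section{Introduction}

Since the small-world model of Watts and Strogatz \cite{WS} and the preferential attachment model of Barab\'asi and Albert \cite{BA}, random networks have been a common language for technological, biological and social systems. A model is usually judged first by its degree distribution, its distances and its clustering.

These quantities leave open which nodes are joined to which. A standard measure of this is the average nearest-neighbor degree (ANND), viewed as a function of the degree \cite{PVV}. It is hard to control when the degrees have infinite variance, because a few hubs can then dominate the average. Limit theorems in this situation are known for static models, through the work of Yao, van der Hoorn and Litvak \cite{YHL} and of Stegehuis \cite{St}. For growing networks, the theorems of Krot and Ostroumova Prokhorenkova \cite{KP} and of Hui and Wang \cite{HW} assume a degree exponent larger than 3.

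The random Apollonian network (RAN) \cite{ZYW}, which randomizes the construction of Ref.~\cite{AHAS}, has exponent exactly 3. Its degree distribution and mean clustering coefficient are known rigorously, and its largest degree after $n$ steps is of order $\sqrt n$ \cite{FT,KKV}. Its ANND has, to our knowledge, been treated only heuristically. Zhang and Zhou \cite{ZZ} obtained $\knn(k,n)\simeq\frac32\ln n$ from a rate equation and concluded that RAN has no two node correlations. Krot and Ostroumova Prokhorenkova \cite{KP} later proposed, as a hypothesis for a class of models containing RAN, that the expected ANND is proportional to $(1+2/k)\ln n$.

In this paper we prove that for every sequence $3\le k=o(\sqrt n)$, given that a node of degree $k$ exists,
\begin{equation}\label{main}
\knn(k,n)=3\Big(1+\frac2k\Big)\ln\max\Big\{k,\ \min\Big(\sqrt n,\frac{n}{k^2}\Big)\Big\}+O_P(1),
\end{equation}
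where $O_P(1)$ is a term bounded in probability. The ANND is therefore neither constant nor monotone, even at leading order. Theorem~\ref{thm} identifies the limit of the $O_P(1)$ term in the three ranges of $k$ and at the two transitions. All results concern the discrete network with exactly $n$ steps.

\section{Random Apollonian network}

The network $G_0$ is a triangle, whose nodes we call \emph{corners}. Its interior is its only \emph{face} (active triangle). To obtain $G_{n+1}$, choose a face of $G_n$ uniformly and split it into three by joining a new \emph{inner} node to its three nodes. Thus $G_n$ has $F_n=2n+1$ faces. Let $d_u$ be the degree of $u$ and $\phi_u$ the number of faces containing $u$. Then $\phi_u=d_u$ for inner nodes, $\phi_u=d_u-1$ for corners, and $\sum_u\phi_u=3F_n$. The limiting degree distribution is \cite{ZZ,FT,KKV}
\[
P(k)=\frac{24}{k(k+1)(k+2)},\qquad k\ge3 .
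\]
We write $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ if also $b\lesssim a$. The symbols $O_P$ and $o_P$ denote orders in probability. This section collects the facts about RAN that we need.

\paragraph{Moments of the degrees.}
In step $n+1$, $\phi_u$ increases by one with probability $\phi_u/F_n$. In conditional mean, $\phi_u$ and $\phi_u(\phi_u+1)(\phi_u+2)$ are therefore multiplied by $1+1/F_n$ and $1+3/F_n$. By martingale convergence, $\zeta_u=\lim\phi_u(n)/\sqrt n$ exists almost surely. For a node born at step $i$, with $i=1$ for corners, we get the first bound below. The others follow by summation and Jensen's inequality:
\begin{equation}\label{mom}
\E\phi_u(n)^3\lesssim(n/i)^{3/2},\qquad
\E\sum_u\phi_u(n)^3\lesssim n^{3/2},\qquad
\E\sum_u\phi_u(n)^{7/4}\lesssim n .
\end{equation}

Let $S_n=\sum_u\phi_u(\phi_u-1)$. Splitting a face $f$ adds $6+2\sum_{u\in f}\phi_u$ to $S_n$, and this has conditional mean $12+2S_n/F_n$. Hence $S_n/F_n-12\sum_{i=1}^n1/F_i$ is a martingale of mean zero. By Eq.~(\ref{mom}) its increments have variance $O(n^{-3/2})$, so it converges almost surely and in $L^2$. We may thus define
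\begin{equation}\label{Xi}
\Xi=\lim_{n\to\infty}\Big(\frac{S_n}{4F_n}-\frac34-\frac32\ln n\Big),
\qquad \E\,\Xi=3\ln2+\frac32\gamma-\frac{15}4,
\end{equation}
where $\gamma$ is Euler's constant. The variance of $\Xi$ is positive, because $\sum_{u\in f}\phi_u$ takes both values 9 and 10 on the faces of $G_2$.

\paragraph{A truncated second moment.}
We next evaluate $T_m(\lambda)=\sum_u\phi_u(m)(1-e^{-\lambda\phi_u(m)})$ when $\lambda\to0$ and $\lambda\sqrt m\to\infty$. Write $\nabla g(j)=g(j+1)-g(j)$. For $j\ge0$ put $g_m(j)=j(1-e^{-\lambda j})$, and for $i<m$ put
\[
g_i(j)=g_{i+1}(j)+p_j\nabla g_{i+1}(j),\qquad p_j=\min(1,j/F_i).
\]
The conditional mean of $T_m$ after step $i$ is $\sum_{u\in G_i}g_i(\phi_u(i))+\sum_{l=i+1}^mg_l(3)$. We have $0\le\nabla g_m(j)\le2\min\{1,\lambda(j+1)\}$ and
\[
\nabla g_i(j)=(1-p_j)\nabla g_{i+1}(j)+p_{j+1}\nabla g_{i+1}(j+1).
\]
This recursion multiplies a constant bound by at most $1+1/F_i$, and a bound proportional to $j+1$ by at most $1+2/F_i$. Therefore
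\[
0\le\nabla g_i(j)\lesssim\min\big\{(F_m/F_i)^{1/2},\ \lambda(j+1)F_m/F_i\big\}.
\]
The conditional mean changes in step $i+1$ by the centered version of $\sum_{u\in f}\nabla g_{i+1}(\phi_u)$, where $f$ is the chosen face. Using the product of the two bounds and $\E S_i/F_i\lesssim\ln(i+2)$, we get
\[
\operatorname{Var}T_m\le\sum_{i<m}\frac3{F_i}\E\sum_u\phi_u(i)\big[\nabla g_{i+1}(\phi_u(i))\big]^2
\lesssim\lambda\sum_{i<m}\Big(\frac{F_m}{F_i}\Big)^{3/2}\ln(i+2)\lesssim\lambda m^{3/2},
\]
which is $o(\lambda^2m^2)$.

For the mean, let $a_i=\frac12F_i\sum_jP(j)g_i(j)$. Summation by parts gives $\sum_jP(j)g(j)=g(3)+\frac12\sum_jjP(j)\nabla g(j)$ whenever $\nabla g$ is bounded. Hence
\[
a_{i+1}-a_i-g_{i+1}(3)=\frac12\sum_{j>F_i}(j-F_i)P(j)\nabla g_{i+1}(j)=O\big(F_m^{1/2}F_i^{-3/2}\big).
\]
Since $g_0(j)\lesssim j\sqrt m$, it follows that $\E T_m=a_m+O(\sqrt m)$. With $z=e^{-\lambda}$,
\[
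\frac{a_m}{12F_m}=\sum_{j\ge3}\frac{1-z^j}{(j+1)(j+2)}
=(1-z)\sum_{i\ge0}\frac{z^i}{i+2}-\frac{1-z}6-\frac{1-z^2}{12}.
\]
Expanding at $z=1$, we conclude that
\begin{equation}\label{T}
T_m(\lambda)=12\lambda F_m\Big(\ln\frac1\lambda-\frac43+o_P(1)\Big).
\end{equation}

\paragraph{Cells.}
We use the standard embedding of a growth process in continuous time \cite{AK}. Start from a triangle and let every face split independently at rate 1. We call the result at time $t$ a \emph{cell} of age $t$, and put $y=e^t$. Its number $V$ of inner nodes is negative binomial, with $\E z^V=[y^2-(y^2-1)z]^{-1/2}$. Its number $F(t)=2V+1$ of faces has $\E F=y^2$ and $\E F^2\le3y^4$.

Each $\phi_u$ is a Yule process. In particular, the face counts $Y_1,Y_2,Y_3$ of the corners are geometric with mean $y$, so $\PP(Y_i=j)\le1/y$ and $\operatorname{Var}Y_i\le y^2$. Their sum $Z(t)$ has $\E Z=3y$ and $\E Z^2\le18y^2$. The martingales $e^{-t}Y_i(t)$ converge almost surely and in $L^2$, and we put $W=\lim e^{-t}Z(t)$.

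The computation made for $S_n$ shows that $S(t)=\sum_u\phi_u(\phi_u-1)$ satisfies $\frac{d}{dt}\E S=2\E S+12e^{2t}$. Also, a node of age $a$ has $\E\phi_u^3\lesssim e^{3a}$, and nodes are born at mean rate $e^{2s}$ at time $s$. Thus
\begin{equation}\label{cellmom}
\E S(t)=12te^{2t},\qquad \E\sum_u\phi_u(t)^3\lesssim e^{3t}.
\end{equation}

\paragraph{From cells to $G_n$.}
Let $m\to\infty$ and $y=(F_n/F_m)^{1/2}\to\infty$. Fill the faces of $G_m$ with independent cells of age $\ln y$, and call this law $\PP_0$. The total number of added nodes has mean $n-m$. The sequence of split faces is independent of the splitting times. So conditioning this total to equal $n-m$ gives exactly the law $\PP$ of $(G_m,G_n)$. Under $\PP$ the cells are still independent of $G_m$ and exchangeable, and their law is unchanged if the corners of any one cell are permuted.

We remove the conditioning by the classical local limit argument (see, e.g., Ref.~\cite{Ho}). A sum $\Sigma_j$ of $j$ copies of $V$ has variance $\sigma_j^2=jy^2(y^2-1)/2$. It is asymptotically normal as $j\to\infty$, because $V/y^2$ has bounded moments. For $j\ge4$ and $|\theta|\le\pi\sigma_j$,
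\[
\big|\E e^{{\rm i}\theta\Sigma_j/\sigma_j}\big|
=\Big(1+4y^2(y^2-1)\sin^2\frac{\theta}{2\sigma_j}\Big)^{-j/4}\le\frac1{1+2\theta^2/\pi^2}.
\]
By Fourier inversion and dominated convergence, $\sigma_j\PP_0(\Sigma_j=l)$ differs by $o(1)$, uniformly in $l$, from the standard normal density at $(l-\E\Sigma_j)/\sigma_j$. Now take $r$ specified cells with $w$ inner nodes in total. Their law under $\PP$ has density
\[
\rho=\PP_0(\Sigma_{F_m-r}=n-m-w)\big/\PP_0(\Sigma_{F_m}=n-m)
\]
with respect to $\PP_0$. Hence, for large $n$,
\begin{equation}\label{rho}
\rho\le3\ \text{ if } r\le\tfrac34F_m,\qquad
\rho\to1\ \text{ uniformly if $r$ is fixed and } w=O(y^2).
\end{equation}

We apply the first bound as follows. Divide the faces into three groups of nearly equal size. A sum over faces splits into three partial sums, and a sum over pairs of faces into nine, each involving at most $\frac34F_m$ cells. The moment bounds proved below under $\PP_0$ hold equally for these partial sums. The resulting $O_P$ and $o_P$ estimates therefore hold under $\PP$.

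\section{Correlations in random Apollonian network}

We first derive the ANND, and then relate it to clustering.

\subsection{Two node correlations}

Let $N_k$ be the number of nodes of degree $k$ in $G_n$. When $N_k\ge1$, the ANND is
\[
\knn(k,n)=\frac1{kN_k}\sum_{v:\,d_v=k}\ \sum_{u\sim v}d_u ,
\]
where $u\sim v$ means adjacency. Throughout, $k=k(n)\ge3$ and
\[
\nu=\tfrac12F_nP(k)\asymp n/k^3,\qquad h=y/k .
\]
We shall always choose $m$ so that $h\to\infty$ and $h\lesssim m$. Expectations of quantities belonging to a single cell refer to an unconditioned cell.

\subsubsection{Nodes of degree $k$ in one cell}

In a cell of age $t=\ln y$, let $N$ be the number of inner nodes of degree $k$. Let $M_i$ be the number of these that are adjacent to corner $i$, and $M=M_1+M_2+M_3$. Put
\[
R_v=\sum_{u\sim v}\phi_u,\qquad U_v=\frac{R_v}k-3\ln k,\qquad X=\sum_vU_v ,
\]
where faces are counted inside the cell and sums over $v$ run over these $N$ nodes.

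A node born at time $s$ is described by $x=e^{s-t}\in[1/y,1]$, so that $e^s=xy$ and $ds=dx/x$. Its degree is a Yule process started from 3, and equals $k$ at time $t$ with probability $q(x)=\binom{k-1}2x^3(1-x)^{k-3}$. We have $q(x)\le k^2x^3$ and, for integers $j\ge-1$,
\begin{equation}\label{beta}
\int_0^1x^jq(x)\,dx=\frac{(j+3)!}{2\,k(k+1)\cdots(k+j+1)} .
\end{equation}
Nodes are born at mean rate $e^{2s}$, and neighbors of a given corner at mean rate $e^s$. Therefore
\begin{equation}\label{first}
\begin{split}
\E N&=y^2\int_{1/y}^1xq\,dx=\frac{y^2P(k)}2\big(1+O(h^{-5})\big),\\
\E M_i&=y\int_{1/y}^1q\,dx=\frac{3y}{k(k+1)}\big(1+O(h^{-4})\big).
\end{split}
\end{equation}

To count pairs, let $v'$ be born at time $s$ in a face $f$, and let $v$ be an older inner node. Some face other than $f$ contains $v$. Its contribution to the final degree of $v$ is geometric with mean $1/x$, and is independent of the evolution of all other faces. So both nodes end with degree $k$ with conditional probability at most $xq(x)$. This gives $\E N(N-1)\le\int\E F(s)^2xq\,ds$.

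For pairs of nodes that are both adjacent to corners, the same argument applies with $Z(s)$ in place of $F(s)$. A node counted more than once in $M$ is born in one of at most three faces containing a side of the cell. The mean number of such nodes is at most $3\int q\,dx/x\le3/k$. With Eq.~(\ref{beta}) we obtain
\begin{equation}\label{second}
\E N(N-1)\lesssim\frac{y^4}{k^6},\qquad \E M(M-1)\lesssim\frac{y^2}{k^4}+\frac1k .
\end{equation}
In particular, $\E N^2\lesssim h^2\,\E N$ and $\E M^2\lesssim\E M+(\E M)^2$.

Now consider $R_v$, which counts incidences between faces and neighbors of $v$. Let $\Delta_v$ be the triangle in which $v$ was born. Each of the $k$ faces containing $v$ contributes 2, so
\[
R_v=2k+I_v+J_v ,
\]
where $I_v$ comes from the other faces in $\Delta_v$, and $J_v$ from the faces outside $\Delta_v$. Given the past at the birth of $v$, the variable $J_v$ is independent of $(d_v,I_v)$.

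Each increase of $d_v$ creates one face that avoids $v$. Its three nodes are neighbors of $v$, and it grows into an independent cell. Given $x$ and $d_v=k$, the $k-3$ jump times $s_j$ of $d_v$ have joint density proportional to $\prod_je^{s_j}$. So the numbers $z_j=e^{s_j-t}$ form an ordered uniform sample from $[x,1]$, and
\begin{equation}\label{I}
I_v=\sum_jZ_j\big(\ln(1/z_j)\big)
\end{equation}
with independent copies $Z_j$ of $Z$. Hui and Wang \cite{HW} use the analogous description of older and younger neighbors, and of the age of $v$, for the local limit of preferential attachment.

By Eq.~(\ref{I}), the variable $2+I_v/k-3\ln k$ has conditional variance at most $18/(kx)$ and conditional mean
\[
b(x)=2-3\ln k+\frac{3(k-3)}k\,\frac{\ln(1/x)}{1-x}=O\big(1+|\ln kx|\big).
\]
If $v$ is born in the face $f$, then $J_v$ is a sum of three Yule processes started from $\phi_u(s)-1$, $u\in f$. Its conditional mean is $x^{-1}\sum_{u\in f}(\phi_u-1)$, and its second moment is at most $3x^{-2}\sum_{u\in f}\phi_u^2$. Summing over $f$ and using Eq.~(\ref{cellmom}), we find
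\begin{align}
\E X&=y^2\int_{1/y}^1\Big[x\,b(x)+\frac{12}k\ln(xy)\Big]q\,dx,\label{EXint}\\
\E\sum_vU_v^2&\lesssim y^2\int_0^1\Big(kx+\frac1{kx}\Big)xq\,dx+\frac{y^3}{k^2}\int_0^1q\,dx\lesssim h\,\E N .\label{U2}
\end{align}
Extending the integral in Eq.~(\ref{EXint}) to $[0,1]$ changes the right side by $O(h^{-4}y^2/k^3)$. With $\psi$ the digamma function, the two logarithmic Beta integrals are
\begin{align*}
\frac{3(k-3)}k\int_0^1\frac{x\ln(1/x)}{1-x}\,q\,dx&=\frac{36}{k^2(k+1)}\big[\psi(k+2)-\psi(5)\big],\\
\frac{12}k\int_0^1\ln(xy)\,q\,dx&=\frac{36}{k^2(k+1)}\big[\ln y+\psi(4)-\psi(k+2)\big].
\end{align*}
The terms $\psi(k+2)$ cancel, leaving
\begin{equation}\label{EX}
\E X=\frac{y^2P(k)}2\Big[2+\frac{3(k+2)}k\Big(\ln y-\frac14\Big)-3\ln k+O(h^{-4})\Big].
\end{equation}

\subsubsection{Assembling the cells}

Call the nodes of $G_m$ \emph{old}. From now on $\phi_u$ means $\phi_u(m)$. For a face $f$ of $G_m$ and $u\in f$, we write $N_f,X_f,M_f,M_{f,u},Y_{f,u}$ for the variables of the cell in $f$.

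An old node lies in at most $m+2\le\frac34F_m$ faces, and its final face count is $\sum_{f\ni u}Y_{f,u}$. This sum has at least three terms for an inner node, and at least two for a corner. By Eq.~(\ref{rho}), the final degree equals $k$ with probability $O(k^2/y^3)$ and $O(k/y^2)$, respectively. Since $h\lesssim m$,
\begin{equation}\label{old}
\PP(\text{some old node has degree $k$ in }G_n)\lesssim\nu h^{-5}.
\end{equation}

Until Section~\ref{large} we assume $k=o(n^{1/3})$, so that $\nu\to\infty$. Choose $m=\lfloor nk^{-2}\nu^{-4/9}\rfloor$ and put $\eta=y/(k\nu)$. Then
\begin{equation}\label{scales}
\nu\asymp h^{9/2},\qquad m\asymp kh^{5/2},\qquad \eta\asymp h^{-7/2},\qquad
\eta\sqrt m\sim\frac{(k+1)(k+2)}{24\sqrt n},
\end{equation}
and Eqs.~(\ref{first}) and (\ref{second}) give
\begin{equation}\label{etaM}
\eta\,\E M_i=\frac{k+2}{4kF_m}\big(1+O(h^{-4})\big),\qquad
\eta^2\,\E M^2\lesssim\frac\eta m+\frac1{m^2}.
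\end{equation}

The probability in Eq.~(\ref{old}) tends to zero, so we may assume $N_k=\sum_fN_f$. Under $\PP_0$ this sum has mean $\nu(1+O(h^{-5}))$ and variance $O(h^2\nu)$. Hence
\begin{equation}\label{Nk}
N_k/\nu=1+O_P(h^{-5/4}).
\end{equation}
The Cauchy--Schwarz and H\"older inequalities and Eq.~(\ref{U2}) give
\[
\E|X|^{4/3}\le(\E N^2)^{1/3}\Big(\E\sum_vU_v^2\Big)^{2/3}\lesssim h^{4/3}\,\E N .
\]
Independent centered variables satisfy $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$ for $1\le p\le2$ \cite{BE}. Therefore
\begin{equation}\label{sumX}
\sum_fX_f-F_m\E X=O_P(h\nu^{3/4})=o_P(\nu).
\end{equation}

The variable $X_f$ misses the faces that an old neighbor has outside $f$. Their total contribution to the sum of neighbor degrees is $y(H+\sum_uB_u)$, where
\[
H=\sum_f\sum_{u\in f}(\phi_u-1)M_{f,u},\qquad
B_u=\sum_{f,f'\ni u,\ f\ne f'}M_{f,u}\Big(\frac{Y_{f',u}}y-1\Big).
\]
Under $\PP_0$ and given $G_m$, the variable $B_u$ has mean zero, first absolute moment at most $\phi_u^{3/2}\E M$, and second moment at most $\phi_u^4\E M^2$. It is independent of $B_{u'}$ unless $u$ and $u'$ share a face. So for fixed $L$, by Eqs.~(\ref{etaM}) and (\ref{mom}),
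\[
\E_0\Big(\eta\sum_{\phi_u\le L}B_u\Big)^2\lesssim L^5\Big(\eta+\frac1m\Big)\to0,\qquad
\E_0\,\eta\sum_{\phi_u>L}|B_u|\lesssim\frac1m\E\sum_{\phi_u>L}\phi_u^{3/2}\lesssim L^{-1/4}.
\]
Letting $L\to\infty$ shows that $\eta\sum_uB_u=o_P(1)$. Finally, the difference between degree and face count at the corners of $G_0$ contributes at most $\sum_fM_f=O_P(k\nu/y)$, which is negligible.

Define $A_n=3\ln k+(N_k/\nu)(\knn-3\ln k)$. Combining these estimates with Eqs.~(\ref{EX}) and (\ref{sumX}) yields
\begin{equation}\label{A}
A_n=2+\frac{3(k+2)}k\Big(\ln y-\frac14\Big)+\eta H+o_P(1).
\end{equation}
In each case below we find $A_n-3\ln k=O_P(\ln h)$. By Eq.~(\ref{Nk}), this implies $\knn=A_n+o_P(1)$. It remains to evaluate $\eta H$.

\subsubsection{Small degrees}

Let $k=o(n^{1/4})$, so that $\eta\sqrt m\to0$ and $h$ exceeds a positive power of $n$. Under $\PP_0$ and given $G_m$, the variance of $\eta H$ is at most
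\[
\eta^2\,\E M^2\sum_u\phi_u^3=O_P\big(\eta\sqrt m+m^{-1/2}\big)=o_P(1).
\]
By Eqs.~(\ref{etaM}) and (\ref{Xi}), its conditional mean is
\[
\eta S_m\E M_i=\frac{k+2}k\Big(\frac32\ln m+\frac34+\Xi\Big)+o_P(1).
\]
Since $my^2\sim n$, Eq.~(\ref{A}) becomes
\begin{equation}\label{res1}
A_n=2+\frac{k+2}k\Big(\frac32\ln n+\Xi\Big)+o_P(1).
\end{equation}

\subsubsection{Intermediate degrees}

Let $n^{1/4}\lesssim k=o(n^{1/3})$, so that $h^{9/2}\lesssim k$. We first replace $H$ by a Poisson sum. Put $\mu=3/(4\eta)\asymp h^{7/2}$. By Eqs.~(\ref{second}), (\ref{scales}) and (\ref{etaM}),
\[
F_m\E M=\mu\big(1+O(h^{-4})\big),\qquad F_m\E M(M-1)\lesssim h^{5/2}.
\]
Let $H'$ be the part of $H$ coming from cells with $M_f\ge2$. Subadditivity of $z^{3/4}$ and Eq.~(\ref{mom}) give
\[
\E H'^{\,3/4}\lesssim\E M(M-1)\ \E\sum_u\phi_u^{7/4}\lesssim h^{5/2}.
\]
So $H'=O_P(h^{10/3})=o_P(1/\eta)$. By Chebyshev's inequality, the number $K$ of cells with $M_f=1$ is $\mu+O_P(h^{5/2})$. Each such cell marks the pair $(f,u)$ with $M_{f,u}=1$.

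By the symmetries of $\PP$, the marked pairs can be generated as follows, given $G_m$ and $K$. Draw pairs $(f_i,u_i)$ independently and uniformly among the $3F_m$ incidences, reject a pair if its face has appeared before, and stop when $K$ pairs are kept. The mean number of rejections among the first $2\mu$ draws is $O(\mu^2/m)=O(1)$.

Let $K'$ be an independent Poisson variable of mean $\mu$. The set of kept indices differs from $\{1,\dots,K'\}$ in $O_P(h^{5/2})$ places. These places are determined by $K$, $K'$ and the pattern of repeated faces. Those data are independent of $G_m$, and given them each pair is still uniform, so $\E\phi_{u_i}^{3/4}=O(1)$ by Eq.~(\ref{mom}). As for $H'$, these places contribute $O_P(h^{10/3})$. Since $\eta K'\to\frac34$ in probability, we have $\eta H=\eta\sum_{i\le K'}\phi_{u_i}-\frac34+o_P(1)$. Equation~(\ref{A}) now reads
\begin{equation}\label{poisson}
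A_n=\frac12+3\ln y+\eta\sum_u\phi_u\Pi_u^{(n)}+o_P(1),
\end{equation}
where, given $G_m$, the $\Pi_u^{(n)}$ are independent Poisson variables of means $\phi_u/(4\eta F_m)$.

Suppose first that $k/n^{1/4}\to c\in(0,\infty)$. The conditional mean of $\eta\sum_u\phi_u\Pi_u^{(n)}$ is $\sum_u\phi_u^2/(4F_m)=\frac32\ln m+\frac32+\Xi+o(1)$. For each fixed $u$, Eq.~(\ref{scales}) gives $\eta\phi_u\to c^2\zeta_u/24$ and $\phi_u/(4\eta F_m)\to3\zeta_u/c^2$. The nodes born after step $L$ contribute conditional variance $\eta\sum\phi_u^3/(4F_m)$, whose mean is $O(L^{-1/2})$ by Eq.~(\ref{mom}). We may therefore pass to the limit term by term:
\begin{equation}\label{res2}
A_n-\frac32\ln n\ \Rightarrow\ Q_c:=2+\Xi+\frac{c^2}{24}\sum_u\zeta_u\Big(\Pi_u-\frac{3\zeta_u}{c^2}\Big).
\end{equation}
Here $\Rightarrow$ is convergence in distribution, and given the whole growth process the $\Pi_u$ are independent Poisson variables of means $3\zeta_u/c^2$. The series, taken in order of birth, converges because $\sum_u\zeta_u^3<\infty$.

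Suppose next that $k/n^{1/4}\to\infty$, so that $\eta\sqrt m\to\infty$. Put
\[
\Lambda_n=\frac\eta3\sum_u\phi_u\Pi_u^{(n)}-\ln\frac3\eta+\frac43 .
\]
For every $\theta>0$, Eq.~(\ref{T}) gives
\[
\ln\E\big[e^{-\theta\Lambda_n}\mid G_m\big]
=-\frac{T_m(\theta\eta/3)}{4\eta F_m}+\theta\Big(\ln\frac3\eta-\frac43\Big)=\theta\ln\theta+o_P(1).
\]
The Landau distribution is the totally skewed 1-stable law of a variable $\Lambda$ with $\E e^{-\theta\Lambda}=\theta^\theta$. If moment generating functions converge to that of a probability law on an open interval, not necessarily containing 0, then the laws converge weakly \cite{MRS}. We apply this given $G_m$, along subsequences on which the convergence above is almost sure for all rational $\theta>0$, and hence by convexity for all $\theta>0$. It follows that $\Lambda_n\Rightarrow\Lambda$. Since $3y/\eta=3k\nu\sim72n/k^2$, Eq.~(\ref{poisson}) gives
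\begin{equation}\label{res3}
A_n-3\ln\frac{72n}{k^2}\ \Rightarrow\ 3\Lambda-\frac72 .
\end{equation}

\subsubsection{Large degrees}\label{large}

Now let $k=o(\sqrt n)$ and $\nu\to\nu_0\in[0,\infty)$. Choose $m=\lceil\sqrt n/k\rceil$, so that $h^2\sim m\to\infty$. We first study a single node of degree $k$. Let $\hat\PP$ be the law of a cell with a distinguished such node, defined by $\hat\E\,\Phi=\E\sum_v\Phi(v)/\E N$.

Under $\hat\PP$, the variable $x$ has density proportional to $xq(x)$ on $[1/y,1]$. This law is within $O(h^{-5})$ of $\mathrm{Beta}(5,k-2)$ in total variation. So we may take $x$ and the $z_j$ of Eq.~(\ref{I}) to be the order statistics of ranks $5,6,\dots,k+2$ of $k+2$ uniform variables. Equivalently, $x=\Gamma_5/\Gamma_{k+3}$ and $z_j=\Gamma_j/\Gamma_{k+3}$, where $\Gamma_1<\Gamma_2<\cdots$ is a Poisson process of rate 1. Then
\[
\frac{I_v}k=\frac{\Gamma_{k+3}}k\sum_{j=6}^{k+2}\frac{z_jZ_j(\ln(1/z_j))}{\Gamma_j}.
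\]
Let $W_j=\lim e^{-t}Z_j(t)$. Given the $\Gamma_j$, the differences $z_jZ_j(\ln(1/z_j))-W_j$ are independent and centered. Their variances are bounded, and tend to zero for each fixed $j$. As $\sum\Gamma_j^{-2}<\infty$, replacing the numerators by $W_j$ costs $o_P(1)$. Since also $\Gamma_{k+3}/k=1+O_P(k^{-1/2})$,
\[
\frac{I_v}k-3\ln k\ \to\ D:=\lim_{\ell\to\infty}\Big(\sum_{j=6}^\ell\frac{W_j}{\Gamma_j}-3\ln\ell\Big)
\]
in probability. The limit $D$ exists because $\sum(W_j-3)/\Gamma_j$ and $\sum|1/\Gamma_j-1/j|$ converge almost surely.

For $J_v$ we follow the ancestral line of $\Delta_v$, as in the spine method for branching processes \cite{LPP}. Give the nodes of a face three slots. Each split on the line puts the new node in one slot and leaves two side cells. A line with prescribed slots and splitting times in $[0,s]$ has density $e^{-s}$. After division by $\E F(s)=e^{2s}$, this is the law of three independent Poisson processes of rate 1, one for each slot. The side cells are independent.

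Read these processes backwards from $s$ and continue them to the whole half-line. Let $r_*$ be the first backward time by which every slot has been renewed. If $s>r_*$, then $J_v$ is a finite sum of corner counts $Y(r+\ln(1/x))$. The sum runs over the side cells left at backward times $r\le r_*$, and over those of their corners that are nodes of $\Delta_v$. Both $s=\ln(hkx)$ and $\ln(1/x)$ tend to infinity. Hence $xJ_v$ converges to the corresponding finite sum
\[
W_*=\sum e^{r}\lim_{t\to\infty}e^{-t}Y(t),
\]
which is independent of the $\Gamma_j$ and $W_j$. Thus, under $\hat\PP$,
\begin{equation}\label{U}
U_v\ \Rightarrow\ U:=2+\frac{W_*}{\Gamma_5}+D .
\end{equation}
Given $x$, the mean number of faces is at most $3y^2$ outside $\Delta_v$ and $k+(k-3)/x$ inside. Since $\hat\E\,x^{-1}=O(k)$, we also have $\hat\E V=O(y^2)$.

Return to $G_n$. By Eqs.~(\ref{rho}), (\ref{first}), (\ref{second}) and (\ref{old}), each of the following events has probability $o(\nu)$:
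\begin{itemize}
\item an old node has degree $k$ (probability $O(\nu h^{-5})$);
\item some $M_f\ge1$ (probability $O(\nu/h)$);
\item some $N_f\ge2$ (probability $O(\nu^2/m)$).
\end{itemize}
Outside them, $\knn-3\ln k$ is the average of $X_f$ over the cells with $N_f=1$. Fix $r$ and continuity sets $E_1,\dots,E_r$ of $U$. We have $\hat\PP(N\ge2)=O(\nu/m)\to0$ and $\hat\E V=O(y^2)$. So Eq.~(\ref{U}) and both parts of Eq.~(\ref{rho}) give
\begin{equation}\label{fact}
\sum_{f_1,\dots,f_r\text{ distinct}}\PP\big(N_{f_i}=1,\ X_{f_i}\in E_i\text{ for all }i\big)
=\nu^r\Big(\prod_{i=1}^r\PP(U\in E_i)+o(1)\Big).
\end{equation}

If $\nu_0>0$, the method of factorial moments shows that these values $X_f$ converge to a Poisson($\nu_0$) number of independent copies of $U$. If $\nu_0=0$, the cases $r=1,2$ of Eq.~(\ref{fact}) show that $\PP(N_k\ge1)\sim\nu$ and $\PP(N_k\ge2)=o(\nu)$, and that $\knn-3\ln k\Rightarrow U$ given $N_k\ge1$.

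\subsubsection{The ANND over the whole range}

Together with Eqs.~(\ref{res1}), (\ref{res2}) and (\ref{res3}), this proves the following.

\begin{theorem}\label{thm}
Let $n\to\infty$ and $3\le k=k(n)=o(\sqrt n)$, and condition on $N_k\ge1$. Let $\Xi$, $Q_c$ and $U$ be given by Eqs.~(\ref{Xi}), (\ref{res2}) and (\ref{U}), and let $\Lambda$ have the Landau distribution.
\begin{enumerate}
\item[(i)] If $k=o(n^{1/4})$, in particular if $k$ is fixed, then
\[
\knn(k,n)=2+\Big(1+\frac2k\Big)\Big(\frac32\ln n+\Xi\Big)+o_P(1).
\]
\item[(ii)] If $k/n^{1/4}\to c\in(0,\infty)$, then $\knn(k,n)-\frac32\ln n\Rightarrow Q_c$.
\item[(iii)] If $k/n^{1/4}\to\infty$ and $k=o(n^{1/3})$, then
\[
\knn(k,n)-3\ln\frac{72n}{k^2}\ \Rightarrow\ 3\Lambda-\frac72 .
\]
\item[(iv)] If $k/n^{1/3}\to c\in(0,\infty)$, then $\knn(k,n)-3\ln k\Rightarrow(U_1+\dots+U_\kappa)/\kappa$. Here the $U_i$ are independent copies of $U$, and $\kappa$ is an independent Poisson variable of mean $24/c^3$ conditioned to be positive.
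\item[(v)] If $k/n^{1/3}\to\infty$, then $\knn(k,n)-3\ln k\Rightarrow U$.
\end{enumerate}
In cases (i)--(iii) the event $N_k\ge1$ has probability tending to one.
\end{theorem}

Every sequence $k(n)=o(\sqrt n)$ has a subsequence in one of the five cases, so Eq.~(\ref{main}) follows. For $k=\lfloor n^a\rfloor$ it gives, in probability,
\[
\frac{\knn(k,n)}{\ln n}\ \longrightarrow\
\begin{cases}
3/2, & 0<a\le1/4,\\
3-6a, & 1/4\le a\le1/3,\\
3a, & 1/3\le a<1/2 .
\end{cases}
\]

We can now compare with the earlier predictions. The value $\frac32\ln n$ of Zhang and Zhou \cite{ZZ} is the correct leading term for $0<a\le1/4$. The true leading term is $5/3$ of that value at $k=3$, and $2/3$ of it at $a=1/3$. The factor $1+2/k$ is the one proposed for the mean in Ref.~\cite{KP}. Case (i) establishes it for a single network and adds the next term. Neither prediction contains the two transitions.

The reason is that rate equations follow means. By Eqs.~(\ref{first}) and (\ref{EX}), in a network grown in continuous time with $y^2$ faces on average, the ratio of means is
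\[
\frac{\E\sum_vR_v}{k\,\E N}=2+\frac{3(k+2)}k\Big(\ln y-\frac14\Big)+o(1)
\]
for all $k=o(y)$, with no transition. Informally, the neighbor degrees have a tail $3/j$, so their average is about three times the logarithm of the largest one present. The nodes of degree $k$ have about $n/k^2$ neighbors in total. For $k\ll n^{1/4}$ these include the hubs of degree $\sqrt n$. For larger $k$ the hubs are typically missed, and the largest neighbor degree is about $n/k^2$. It does not fall below order $k$, because a node of degree $k$ has older neighbors of comparable degree. A gap between mean and typical ANND was also found in static models by Stegehuis \cite{St}, where it occurs at small degrees.

\subsection{Three node correlations}

The mean local clustering coefficient of RAN tends to the constant $12\pi^2-\frac{353}3$ \cite{ZZ,KKV}. The global clustering coefficient $C_\triangle$ is three times the number of triangles divided by the number of paths of length two. It is known to tend to zero for preferential attachment models with exponent 3 \cite{ORS}. We show that its fluctuation is governed by the same variable $\Xi$.

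The network $G_n$ has $3n+1$ triangles, and $\sum_ud_u(d_u-1)=S_n+O(\sqrt n)$ almost surely. By Eq.~(\ref{Xi}), almost surely,
\[
\frac1{C_\triangle}=\frac{\sum_ud_u(d_u-1)}{6(3n+1)}=\frac23\ln n+\frac13+\frac49\,\Xi+o(1).
\]
Eliminating $\Xi$ from Theorem~\ref{thm}(i) gives, for $k=o(n^{1/4})$,
\[
\knn(k,n)=2+\frac{3(k+2)}{4k}\Big(\frac3{C_\triangle}-1\Big)+o_P(1).
\]
Thus one three node statistic of a given network determines its ANND at small degrees, up to an error that vanishes.

\section{Conclusion}

We have obtained the ANND of RAN, with its limiting fluctuations, for all degrees below the scale of the largest hubs. The network has two node correlations at leading order. Its ANND decreases at bounded degrees, is flat at leading order up to $n^{1/4}$, decreases again up to $n^{1/3}$, and then increases. The fluctuations come from one variable $\Xi$ below $n^{1/4}$, from a Landau variable between the transitions, and from the neighborhood of a single node above $n^{1/3}$.

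The results concern nodes of exactly the degree $k$ in one realization. They do not cover averages over bins of degrees, or degrees of order $\sqrt n$. It would be natural to look for the same transitions in the Barab\'asi--Albert model, and for their analogues in Apollonian networks of higher dimension.

\end{document}
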